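\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{const}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Grav}{\mathsf{Grav}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Mc}{\mathsf{M}_\circlearrowright}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ef}{\mathcal{E}^{\mathrm{fr}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tpoly}{T_{\mathrm{poly}}}
\newcommand{\Dpoly}{D_{\mathrm{poly}}}
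\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ac}{\text{\textexclamdown}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\RDer}{RDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Gravity formality and the Grothendieck--Teichm\"uller group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic multidifferential operators become a homotopy gravity algebra once a formality morphism for Ward's operad $\Mc$ is chosen. We show that, up to rescaling, these choices form a torsor under the Grothendieck--Teichm\"uller group $\GRT_1$. We then prove gravity formality for every choice, on smooth manifolds, on complex manifolds and on smooth varieties over any field of characteristic zero. The equivalence extends to all natural operations on cyclic cochains.
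\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich \cite{Kon} proved that the dg Lie algebra $\Dpoly$ of multidifferential operators on a manifold is quasi-isomorphic to the Lie algebra $\Tpoly$ of multivector fields. Tamarkin \cite{Tam98} refined this to an equivalence of homotopy Gerstenhaber algebras. That refinement is known for sheaves on smooth varieties over any field of characteristic zero, by work of Dolgushev, Tamarkin and Tsygan \cite{DTT} and of Calaque and Van den Bergh \cite{CV}.

A volume form adds a divergence operator on $\Tpoly$ and cyclic group actions on $\Dpoly$, with invariants $\Dpoly^\sigma$. For real manifolds, Willwacher and Calaque \cite{WC} constructed a homotopy Lie quasi-isomorphism
\begin{equation}\label{eq:main}
(\Tpoly[u],u\Div)\longrightarrow \Dpoly^\sigma ,
\end{equation}
and Campos \cite{Cam} proved BV formality. The left side of \eqref{eq:main} is an algebra over Getzler's gravity operad $\Grav$ \cite{Get94}. The right side is an algebra over Ward's dg operad $\Mc$, whose cohomology is $\Grav$ \cite{War}. Campos and Ward \cite{CW} showed that there is a quasi-isomorphism $\varphi\colon\Grav_\infty\to\Mc$, and extended \eqref{eq:main} to a $\Grav_\infty$ morphism.

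Their morphism is made of configuration space integrals and is constructed for real manifolds. It also prefers one choice of $\varphi$. Their bimodule transports $\varphi$ to some $\Grav_\infty$ structure on $\Tpoly[u]$, and this is the standard strict structure when $\varphi$ is matched with Kontsevich's formality morphism for the Fulton--MacPherson operad. We remove both restrictions. The first step is to find all the choices.

\begin{thmA}
Let $k$ be a field of characteristic zero. The automorphism group of $\Grav$ in the homotopy category of dg operads over $k$ is $\GRT_1(k)\rtimes(k^\times)^2$, and the complex of homotopy derivations of $\Grav$ has no cohomology in negative degrees. The homotopy classes of maps $\Grav_\infty\to\Mc$ which induce the identity on cohomology form a $\GRT_1(k)$-torsor.
\end{thmA}

Actions of the Grothendieck--Teichm\"uller group were constructed by Dupont and Horel \cite{DH} on a chain model of $\Grav$, and by Boavida de Brito, Horel and Robertson \cite{BHR} on the operad of stable genus zero curves. The content of Theorem A is that all of $\GRT_1$ occurs and, apart from rescalings, nothing else does. We deduce it from Willwacher's corresponding theorem for $\Ger$ \cite{Wil}.

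To state the main result, let $\N$ be the operad of all natural operations on cyclic cochains. It receives a map from $\Mc$ and also contains Connes' periodicity operator. Let $\Q=(\Ger[u],u\Delta)$ be the homotopy fixed points of the rotation of $\Ger$. This operad contains $\Grav$ and acts on $\Tpoly[u]$. We write $\Q_\infty$ for a cofibrant resolution of it.

\begin{thmB}
Let $X$ be a smooth manifold $(k=\mathbb R)$, a complex manifold $(k=\mathbb C)$, or a smooth variety over any field $k$ of characteristic zero. Fix a flat connection on its canonical bundle, for instance the one defined by a volume form. Let $\varphi\colon\Grav_\infty\to\Mc$ be any quasi-isomorphism.
\begin{enumerate}
\item The sheaves of $\Grav_\infty$ algebras $(\Tpoly[u],u\Div)$ and $\varphi^*\Dpoly^\sigma$ are quasi-isomorphic. If $X$ is a smooth manifold or an affine variety, there is a $\Grav_\infty$ quasi-isomorphism between their global sections.
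\item Up to homotopy, $\varphi$ extends to a quasi-isomorphism $\Q_\infty\to\N$, independent of $X$, for which \textup{(1)} holds with $\Q_\infty$ in place of $\Grav_\infty$.
\end{enumerate}
\end{thmB}

By (2), there are no further natural operations that a cyclic formality theorem could be asked to preserve. The proof is by obstruction theory. Unlike \cite{CW} it gives no integral formulas, and we do not compare the Lie part of our equivalence with the morphism of \cite{WC}.

The main new point is that freely adjoining unary operations to $\BV$ does not change the deformation theory of the map $\Ger\to\BV$. This is relevant because the Koszul dual of $\Grav$ is the homotopy quotient of $\BV$ by its unary operator \cite{DC,KMS}. It follows that every homotopy automorphism of $\Grav$ extends to $\Q$. Over $\Q$, a weight estimate leaves a single obstruction to formality, and a reflection kills it. The use of obstruction theory goes back to \cite{Tam98}, and Tamarkin and Tsygan \cite{TT} proposed reaching cyclic formality through homotopy BV algebras. The weight estimate rests on the fact that $\Tpoly$ is generated by functions and vector fields, which was used in \cite{DTT} to avoid formal geometry.

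\subsection*{Organization}
Section \ref{s1} contains two computations of deformation complexes, from which Section \ref{s2} derives the automorphisms of $\Grav$. Section \ref{s3} compares $\Mc$, $\N$ and $\Q$ and completes the proof of Theorem A. Section \ref{s4} proves a rigidity property of $\Tpoly[u]$, and Section \ref{s5} proves Theorem B.

\subsection*{Notation and conventions}
Degrees are cohomological. Dg operads have no arity zero, and we put $P'=k\cdot\id\oplus P_{\geq2}$. Both $\Grav$ and $\Mc$ are taken with only the identity in arity one. We use the projective model structures on operads and algebras \cite{Hin}, and write $\RDer(P,-)$ for derivations out of a cofibrant resolution of $P$.

The operad $\Ger$ is generated by a product $m$ of degree $0$ and a bracket $b$ of degree $-1$. It has a derivation $\Delta$ with $\Delta m=b$ and $\Delta b=0$. In $\BV\cong\Ger\circ k[\delta]/(\delta^2)$ this derivation becomes $[\delta,-]$. By \cite{Get94}, $\Delta$ is exact on $\Ger(n)$ for $n\geq2$, with kernel $\Grav(n)$. The operad $\Grav$ is generated by the elements $\ell_n=\Delta(a_1\cdots a_n)$, and $\ell_n$ spans the degree $-1$ part of $\Grav(n)$. We put $\Grav_\infty=\Omega\mathrm B\Grav$.

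Most objects carry a second grading, the \emph{weight}, which differentials preserve:
\[
\wt m=0,\qquad \wt b=\wt\delta=1,\qquad \wt u=-1,\qquad \wt\Tpoly^p=-p .
\]
Here $u$ has degree $2$. A subscript $w$ on a complex of maps denotes the maps that raise weight by $w$. Such complexes are studied one weight at a time.

As in \cite{WC}, Hochschild complexes are not normalized. (The cyclic cochain $\xi+\frac12\Div\xi$ attached to a vector field $\xi$ does not vanish on constants.)

\section{Deformation complexes and unary operations}\label{s1}

In this section we follow the deformation complex of $\Ger$ as the operator $\delta$ is first adjoined and then made null-homotopic.

Let $\Ger_\infty=\Omega(\Ger^{\ac})$ be the minimal resolution. A generator of arity $n$ consists of $n$ letters arranged in $c$ unordered words of a cofree Lie coalgebra, which we call \emph{clusters}. It has weight $c-1$ and degree $3-n-c$.

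\begin{definition}
For a weight-preserving map $\Ger_\infty\to P$, let
\[
\Def(P)=\prod_{n\geq1}\Hom_{S_n}(\Ger^{\ac}(n),P(n))[1]
\]
be the twisted convolution complex. Its part of arity $\geq2$ is $\Der(\Ger_\infty,P)$.
\end{definition}

Filtering by arity shows that $\Def$ preserves quasi-isomorphisms. We write a cochain as a formula $f(x_1|\cdots|x_c)$ in $P$, where the $x_i$ are clusters.

Suppose that the map factors through $\Ger$. Then the differential is $d_P+d_m+d_b$, where $d_b$ raises $c$ by one and $d_m$ applies the Hochschild differential to each cluster. The filtration by $c$ is complete. The definition of $d_m$ only involves multiplying an output by a new letter and substituting a product for a letter. It therefore makes sense for any infinitesimal $\Com$-bimodule $N$, and we denote the resulting complex of cochains with $c$ clusters by $\gr^c(N)$. Up to a shift, $\gr^c(N)$ is a direct summand of the $c$-fold Hochschild complex
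\begin{equation}\label{eq:CH}
CH_c(N)=\prod_{n_1,\dots,n_c\geq0}N(n_1+\dots+n_c).
\end{equation}
It is cut out by the first Eulerian idempotent in each word \cite[\S4.5]{Lod} and by symmetrization over $S_c$.

Juxtaposing clusters and multiplying outputs defines the cup product. It makes $\Def^+(P)=k\oplus\Def(P)[-3]$ a commutative dg algebra, with $\wt(x\cup y)=\wt x+\wt y-1$ and with the unit in weight $1$.

\begin{theorem}[{Willwacher \cite[Theorems 1.1--1.3]{Wil}}]\label{willwacher}
The cohomology of $\Def(\Ger)$ vanishes in degrees $\leq-2$. In degree $-1$ it is spanned by $\Delta$, which has weight $1$. The positive weight part of $H^0\Der(\Ger_\infty,\Ger_\infty)$ is the Lie algebra $\grt_1$, and it lies in weights $\geq3$.
\end{theorem}

\subsection{Adjoining the BV operator}
Call an infinitesimal $\Com$-bimodule \emph{unitary} if it has an arity zero part and compatible operations which substitute a unit $1$ for a letter. Equivalently, it is a contravariant functor on finite pointed sets. Aritywise tensor products of unitary bimodules are unitary. Both $\Ger$ and $\BV$ become unitary when $k$ is added in arity zero.

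Let $\mathsf t$ be the unitary bimodule which sends a pointed set to the functions on it that vanish at the base point, placed in degree $-1$ and weight $1$. Thus $N\otimes\mathsf t$ is spanned by elements of $N$ with one marked letter. When a product is substituted for the marked letter, we sum over the two ways of marking a factor.

For unitary $N$ put $\gr^+(N)=N(0)\oplus\bigoplus_c\gr^c(N)[-3]$. For $x\in\gr^+(N)$, let $x\cup\epsilon\in\gr^+(N\otimes\mathsf t)$ be obtained by adding a cluster with one marked letter and multiplying the output by that letter.

\begin{lemma}\label{marked}
The map $x\mapsto x\cup\epsilon$ is a quasi-isomorphism of degree $1$.
\end{lemma}

\begin{proof}
The multilinear Lie words in a marked letter $a$ and $p$ other letters have the basis $[\cdots[a,a_1],\dots,a_p]$, indexed by the orderings of the other letters. So an element of $\gr^c(N\otimes\mathsf t)$ is a family of $N$-valued formulas $f(a;a_1,\dots,a_p|x_2|\cdots|x_c)$, $p\geq0$, with no symmetry condition on the $a_i$. Suppressing the other clusters, the part of $d_m$ which acts on the marked cluster is
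\[
f(aa_1;a_2,\dots)+\sum_{i=1}^{p}(-1)^if(a;\dots,a_ia_{i+1},\dots)+(-1)^{p+1}f(a;a_1,\dots,a_p)\,a_{p+1}.
\]
This is the differential of a bar resolution. Augmented by $x\mapsto x\cup\epsilon$, it is contracted by $f\mapsto f(1;a,a_1,\dots)$. The claim follows from the first quadrant double complex graded by $p$ and by the number of letters in the other clusters.
\end{proof}

\begin{proposition}\label{defbv}
We have $H^{<0}\Def(\BV)=0$, and the map $H^0\Def(\Ger)\to H^0\Def(\BV)$ is bijective.
\end{proposition}

\begin{proof}
Let $\epsilon\in\Def^+(\BV)$ be the arity one cochain $\delta$. It has degree $1$ and $d\epsilon=\pm\Delta$. We claim that the inclusion
\[
\Def^+(\Ger)\oplus\bigl(\Def^+(\Ger)\cup\epsilon\bigr)\subset\Def^+(\BV)
\]
is a quasi-isomorphism. Filter by $c$ and then by the number $j$ of $\delta$'s, which is bounded for fixed weight and $c$. On the right we obtain $\gr^+(\Ger\otimes\Sym^j\mathsf t)$. For $j=0$ there is nothing to prove, and $j=1$ is Lemma \ref{marked}. For $j\geq2$, iterating the lemma gives a quasi-isomorphism $x\mapsto x\cup\epsilon_1\cup\dots\cup\epsilon_j$ into $\gr^+(\Ger\otimes\mathsf t^{\otimes j})$. The $\epsilon_i$ are odd, so $S_j$ acts on its image by the sign character. The $S_j$-invariants are therefore acyclic, which proves the claim.

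We obtain an exact sequence
\[
H^i\Def(\Ger)\to H^i\Def(\BV)\to H^{i+2}\Def^+(\Ger)\xrightarrow{\cup\Delta}H^{i+1}\Def(\Ger).
\]
By Theorem \ref{willwacher}, $H^{\leq2}\Def^+(\Ger)$ is spanned by $1$ and $\Delta$. It remains to see that $\Delta\cup\Delta$ is not exact. Its value on $(a_1,a_2|a_3,a_4)$ is $\pm2[a_1,a_2][a_3,a_4]$. This monomial does not occur in the value of a coboundary: $d_b$ brackets letters from different clusters, and $d_m$ puts the two letters of one cluster into different Lie factors.
\end{proof}

\subsection{Trivializing the BV operator}

\begin{const}[cf.\ \cite{KMS}]
Let $\BV\langle h\rangle$ be obtained from $\BV$ by freely adjoining unary operations $h_j$, $j\geq1$, of degree $-2j$ and weight $j$. Set $dh_j=-\delta h_{j-1}$, where $h_0=\id$.
\end{const}

The next argument is modeled on Wodzicki's proof of excision \cite{Wod}.

\begin{proposition}\label{free}
The map $\Def(\BV)\to\Def(\BV\langle h\rangle)$ is a quasi-isomorphism.
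\end{proposition}

\begin{proof}
Fix a weight $w$ and filter by $c$. Cochains with $c$ clusters take values in weight $w+c-1$. So the further filtration by the total weight $r$ of the $h_j$ is finite. The differential of $\BV\langle h\rangle$ lowers $r$, and the piece $r=0$ is $\BV$.

For $r>0$, the graded piece of $\BV\langle h\rangle$ is a finite sum of direct summands of the bimodules
\[
N_\tau(S)=\bigoplus_{S=\coprod_vS_v}\ \bigotimes_{v}\BV\bigl(S_v\sqcup\mathrm{in}(v)\bigr).
\]
Here $\tau$ is a rooted tree with at least one edge, whose edges are labeled by $h_j$'s. The index $v$ runs over its vertices, $\mathrm{in}(v)$ is the set of incoming edges, and $\BV(\emptyset)=0$. By \eqref{eq:CH} it suffices to show that $CH_c(N_\tau)$ is acyclic.

Fix a vertex $v$ without incoming edges. It is not the root, and $S_v\neq\emptyset$. Call the letters in $S_v$ red and the others blue, and filter by the number of blue letters. This filtration is finite in each arity. The outer terms of the Hochschild differential attach a new letter to the root, so they create a blue letter. Hence the graded differential only substitutes a product of two red letters for a red letter.

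The graded complex thus splits according to the pattern formed by the blue letters and the maximal runs of red letters. For each pattern it is the total complex of a multicomplex, with one direction for each run, and there is at least one run. In the direction of the first run, whose length is $p\geq1$, the differential is
\[
(\partial f)(a_1,\dots,a_{p+1})=\sum_{i=1}^p(-1)^{i-1}f(\dots,a_ia_{i+1},\dots).
\]
Define $sf=f(1,a_1,\dots,a_{p-1})$ for $p\geq2$, by substituting the unit in the factor $\BV(S_v)$, and $sf=0$ for $p=1$. Then $s\partial+\partial s=\id$, and $s$ graded commutes with the differentials of the other runs. So the graded complex is acyclic.
\end{proof}

\section{Automorphisms of the gravity operad}\label{s2}

In this section we use Koszul duality to turn the results of Section \ref{s1} into statements about $\Grav$.

\begin{const}
The derivation $\Delta$ preserves the quadratic presentation of $\Ger$, so it induces a square-zero derivation of $\Ger_\infty$. Define operads
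\[
\Q=(\Ger\otimes k[u],\,u\Delta),\qquad \R=(\Ger_\infty\otimes k[u],\,d+u\Delta),
\]
in which composition multiplies powers of $u$. This is the functor $\mathsf{CC}^-$ of \cite{CW}. The map $\R\to\Q$ is a surjective quasi-isomorphism. Since $\Delta$ is exact in arities $\geq2$, the inclusion $\Grav\to\Q'$ is a quasi-isomorphism too. Fix a weight-preserving lift $\kappa\colon\Grav_\infty\to\R'$ of $\Grav_\infty\to\Grav\to\Q'$.
\end{const}

\begin{proposition}\label{restrict}
Let $w\geq1$. Then $H^{<0}\RDer(\Grav,\Ger)_w=0$, and restriction
\[
H^0\RDer(\Ger,\Ger)_w\to H^0\RDer(\Grav,\Ger)_w
\]
is bijective.
\end{proposition}

\begin{proof}
Let $P$ be one of the operads in $\Q'\to\Q\to\Ger$. Its bar construction is finite dimensional in each arity and weight. Let $P^\dagger$ be the weightwise dual operad. We apply a double operadic suspension and add $n-1$ to the weights in arity $n$, so that $\Ger^\dagger=\Ger_\infty$.

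The complex $\RDer(P,\Ger)$ is the twisted convolution complex of maps from the reduced bar construction of $P$ to $\Ger$. Transpose these maps, and recall that $\Ger^{\ac}$ is the doubly suspended dual of $\Ger$. This gives an isomorphism
\[
\RDer(P,\Ger)_w\cong\Def(P^\dagger)_w\qquad(w\neq0),
\]
natural in $P$. Thus the restriction map is $\Def$ applied to $\Ger_\infty\to\Q^\dagger\to(\Q')^\dagger$.

By \cite[\S1]{GTV}, $\Q$ is the dual of the Koszul dual dg cooperad of $\BV$, up to the same suspension. So $\Q^\dagger$ is the Koszul resolution $\BV_\infty$ of $\BV$, and $\Ger_\infty\to\BV_\infty$ lifts the inclusion $\Ger\subset\BV$. The unary generators $\delta_j$ of $\BV_\infty$ satisfy $d\delta_j=-\sum_{0<i<j}\delta_i\delta_{j-i}$. The generator $\delta_1$ maps to $\delta$ and the others map to zero. By construction, $(\Q')^\dagger$ is the quotient of $\BV_\infty$ by the ideal generated by the $\delta_j$.

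Adjoin the $h_j$ freely to $\BV_\infty$, with $dh_j=-\sum_{i=1}^j\delta_ih_{j-i}$. We get maps of operads under $\BV_\infty$
\[
\BV\langle h\rangle\longleftarrow\BV_\infty\langle h\rangle\longrightarrow(\Q')^\dagger .
\]
The left map is a quasi-isomorphism, by the filtration by the weight of the $h_j$ and the K\"unneth formula. The algebra $K=k\langle\delta_j,h_j\rangle$ is free on the $h_j$ and the $dh_j$. So $K\to k$ is a quasi-isomorphism of cofibrant operads. The right map is its pushout along the cofibration $K\to\BV_\infty\langle h\rangle$, and is therefore a quasi-isomorphism.

By Proposition \ref{free}, the restriction map is now identified on cohomology with $\Def(\Ger)_w\to\Def(\BV)_w$. Apply Proposition \ref{defbv}.
\end{proof}

Let $\mathfrak d=\prod_{w\geq1}\mathfrak d_w$ be the dg Lie algebra of $k[u]$-linear derivations of $\R$ of positive weight.

\begin{proposition}\label{lie}
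Reduction modulo $u$ is an isomorphism $H^0(\mathfrak d)\cong\grt_1$. For $w\geq1$, the complex $\Der(\Grav_\infty,\R')_w$ has no cohomology in negative degrees, and $\xi\mapsto\xi\kappa$ is a bijection from $H^0(\mathfrak d_w)$ to its $H^0$.
\end{proposition}

\begin{proof}
Filter both $\mathfrak d_w$ and $\Der(\Grav_\infty,\R')_w$ by powers of $u$ in the target. These filtrations are complete. Their $j$-th graded pieces are quasi-isomorphic to
\[
\RDer(\Ger,\Ger)_{w+j}[-2j]\qquad\text{and}\qquad\RDer(\Grav,\Ger)_{w+j}[-2j].
\]
For $j\geq1$ we have $w+j\geq2$. By Theorem \ref{willwacher} and Proposition \ref{restrict}, these pieces then have cohomology only in degrees $\geq2$. So reduction modulo $u$ does not change $H^{\leq0}$, and the same two results give the claims.
\end{proof}

The weights in $\R(n)$ are at most $n-1$, so $G=\exp Z^0(\mathfrak d)$ acts on $\R$. For $\lambda,\mu\in k^\times$ there is also the \emph{rescaling} which multiplies operations of arity $n$ and weight $q$ by $\lambda^{n-1}\mu^q$. Rescalings act on every weight graded operad and commute with $\kappa$.

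\begin{theorem}\label{aut}
These automorphisms identify $\GRT_1(k)\rtimes(k^\times)^2$ with the group of automorphisms of $\R'\simeq\Grav$ in the homotopy category. Every quasi-isomorphism $\Grav_\infty\to\R'$ is homotopic to $gs\kappa$, where $s$ is a rescaling and $g\in\exp Z^0(\mathfrak d_{\geq2})$. Moreover $H^{<0}\RDer(\Grav,\Grav)=0$.
\end{theorem}

\begin{proof}
An automorphism of the graded operad $\Grav$ multiplies each $\ell_n$ by a scalar $\lambda_n$. One of Getzler's relations \cite{Get94} expresses the nonzero element $\ell_n\circ_1\ell_3$ as a sum of permutations of $\ell_{n+1}\circ_1\ell_2$. Hence $\lambda_{n+1}\lambda_2=\lambda_n\lambda_3$, and the automorphism is induced by a unique rescaling. It remains to treat maps which induce the identity on cohomology.

A derivation $\Grav_\infty\to\Grav$ of weight $w$ which is supported on bar trees with $v\geq1$ vertices has degree $v-1-w$. So negative degrees occur only in positive weight, and the last claim follows from Proposition \ref{lie}.

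For $P=\Grav,\Q',\R'$, let $\mathfrak h(P)=\prod_{w\geq1}\Der(\Grav_\infty,P)_w[-1]$ be the positive weight part of the convolution Lie algebra, twisted by the standard map. By the degree formula, maps $\Grav_\infty\to\Grav$ which induce the identity are the Maurer--Cartan elements of $\mathfrak h(\Grav)$, and all gauge parameters lie in $\mathfrak h(\Grav)$. So the homotopy classes of such maps are the gauge classes in $\mathfrak h(\Grav)$. By the Goldman--Millson theorem \cite{DR}, they are also the gauge classes in $\mathfrak h(\R')$. The group $G$ acts on Maurer--Cartan elements of $\mathfrak h(\R')$ by postcomposition and normalizes the gauge action.

Suppose that such a map $f\colon\Grav_\infty\to\R'$ agrees with $\kappa$ in weights less than $w$. Its weight $w$ component is a cocycle. By Proposition \ref{lie} it equals $\xi\kappa+dy$ with $\xi\in Z^0(\mathfrak d_w)$, and we may take $\xi=0$ if $w=1$. After applying $e^{-\xi}$ and a gauge transformation of weight $w$, the map agrees with $\kappa$ in weights up to $w$. This process converges, so $f$ is homotopic to $g\kappa$ for some $g\in\exp Z^0(\mathfrak d_{\geq2})$.

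Exponentials of boundaries are homotopic to the identity. Conversely, suppose that $e^\xi\kappa$ is obtained from $\kappa$ by a gauge transformation $e^y$, where $\xi$ is not a boundary. Changing $\xi$ by a boundary, we may assume that its lowest component $\xi_w$ is not exact. If the lowest component $y_v$ of $y$ has $v<w$, then $y_v$ is closed. So $e^{y_v}$ fixes $\kappa$ and can be removed from $e^y$. Thus we may assume that $y$ starts in weight $w$. Then $\xi_w\kappa$ is exact, contradicting Proposition \ref{lie}. The group of classes which induce the identity is therefore $\exp H^0(\mathfrak d)=\GRT_1(k)$.
\end{proof}

\begin{remark}
Bar duality exchanges $\Grav$, up to suspension, with the hypercommutative operad $H_*(\overline{\mathcal M}_{0,\bullet+1})$ \cite{Get95}. That operad therefore has the same group of homotopy automorphisms.
\end{remark}

\section{Natural operations on cyclic cochains}\label{s3}

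In this section we show that $\R$ is a model for the natural operations on cyclic cochains, and we relate it to $\Mc$.

A \emph{multiplicative cyclic operad} is a nonsymmetric cyclic operad $\cO$ in vector spaces, with arity zero allowed, together with a map from the unital associative cyclic operad. Such an $\cO$ is a cocyclic module \cite{Men}. Let $C$ be its Hochschild complex, $C^\sigma\subset C$ the cyclic invariants, and $B$ Connes' operator. Write $C[u]$ for the complex with differential $d+uB$. The maps
\begin{equation}\label{eq:connes}
\iota\colon C^\sigma\hookrightarrow C[u],\qquad B\colon C/C^\sigma\to C^\sigma[-1]
\end{equation}
are quasi-isomorphisms for every cocyclic module \cite[Chapter 2]{Lod}. Their cones are corepresented by bounded above complexes of projective cocyclic modules. So both maps are natural chain homotopy equivalences. Note also that $C^\sigma$ is a natural graded direct summand of $C$.

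For functors $E_i,E$ of this kind, let $\Nat(E_1,\dots,E_n;E)$ be the complex of maps $E_1\otimes\dots\otimes E_n\to E$ which are natural in $\cO$. We obtain the following operads.

\begin{center}
\begin{tabular}{c|c|c}
Notation & Operations on & Natural in\\ \hline
$\E$ & $C$ & multiplicative operads\\
$\Ef$ & $C$ & multiplicative cyclic operads\\
$\N$ & $C^\sigma$ & multiplicative cyclic operads\\
$\N_u$ & $C[u]$, multilinear over $k$ & multiplicative cyclic operads
\end{tabular}
\end{center}

We use three known facts.
\begin{itemize}
\item[(a)] The operad $\E$, called $\mathcal T$ in \cite{BBM}, is a chain model of the little discs operad, and is therefore formal \cite{Tam03}. Its cohomology $\Ger$ is generated by the cup product and the Gerstenhaber bracket.
\item[(b)] With the appropriate sign, $B$ makes $H(C)$ a BV algebra \cite{Men}.
\item[(c)] The operad $\Mc$ is a suboperad of the minimal operad $\mathsf M$. The action of $\mathsf M$ on $C$ restricts to an action of $\Mc$ on $C^\sigma$. The composite $\Mc\to\mathsf M\to\E$ induces the inclusion $\Grav\subset\Ger$. See \cite[Theorem C]{War} and \cite[\S2.3]{CW}.
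\end{itemize}

\begin{lemma}\label{nat}
Restriction $\E(n)\to\Nat(C^\sigma,\dots,C^\sigma;C)$ is an isomorphism. Moreover $H(\Ef)=\BV$, with $\delta$ the class of $B$.
\end{lemma}

The second claim is a form of the cyclic Deligne conjecture, cf.\ \cite{BB}.

\begin{proof}
By the Yoneda lemma, a natural operation on invariant cochains of given arities is a multilinear element of the free multiplicative cyclic operad on invariant generators $x_1,\dots,x_n$. A planar tree with a distinguished leg is a planar rooted tree. So this is also the free multiplicative operad on $x_1,\dots,x_n$, which proves the first claim.

Consider the map $\E(n)\otimes(k[\delta]/\delta^2)^{\otimes n}\to\Ef(n)$ which precomposes with $B$ in the inputs carrying $\delta$. Filter the source by the number of $\delta$'s, and the target by means of $C^\sigma\subset C$ in each input. By the first claim and \eqref{eq:connes}, the graded map is a quasi-isomorphism. Hence $H(\Ef)=\Ger\circ k[\delta]/(\delta^2)$ as a symmetric sequence. In particular $H^{-1}\Ef(2)$ has the basis $b$, $m\circ_1\delta$, $m\circ_2\delta$. These operations are linearly independent on multivector fields, so (b) implies $[\delta,m]=b$ in $H(\Ef)$. Together with $\delta^2=0$ this gives all the BV relations.
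\end{proof}

\subsection{An even formality morphism}
Let $\cO^{\mathrm{op}}$ be $\cO$ with the order of the inputs reversed. Multiplication by $(-1)^{n(n+1)/2}$ in arity $n$ is an isomorphism of complexes $\rho\colon C(\cO)\to C(\cO^{\mathrm{op}})$. Conjugation by it is an involution of $\E$, also denoted $\rho$. For multidifferential operators, reversing the arguments identifies $\cO^{\mathrm{op}}$ with $\cO$. Then $\rho$ acts on the class of a $p$-vector field by
\begin{equation}\label{eq:rho}
(-1)^{p(p+1)/2}(-1)^{p(p-1)/2}=(-1)^p .
\end{equation}
It follows that $\rho$ fixes $m$ and negates $b$ in $H(\E)$.

The operad $\Ef[[u]]$, with differential $d+u[B,-]$, acts $k[u]$-multilinearly on $C[u]$. So it maps to $\N_u$.

\begin{proposition}\label{psi}
There is a $k[u]$-linear map of dg operads $\psi\colon\R\to\Ef[[u]]$ whose reduction $\psi_0$ modulo $u$ takes values in $\E$, induces the identity of $\Ger$, and satisfies $\rho\psi_0(r)=(-1)^{\wt r}\psi_0(r)$.
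\end{proposition}

Apart from the parity condition, this is a version of the formality of the framed little discs operad \cite{Sev}.

\begin{proof}
Construct a minimal model of $\E$ equivariantly with respect to $\rho$. By (a) and the uniqueness of minimal models \cite{Mar}, we get a map $\psi'\colon\Ger_\infty\to\E$ inducing the identity, and an involution $\rho'$ of $\Ger_\infty$ with $\rho\psi'=\psi'\rho'$. Write $\rho'=\gamma\omega$ with $\omega=(-1)^{\wt}$. Then $\gamma$ induces the identity on cohomology. Its linear part is an automorphism of $\Ger^{\ac}$ which is the identity in arity two, and hence in all arities. Its other components raise weight, for degree reasons. So $\gamma$ is unipotent in each arity and has a unique unipotent square root $\eta$. From $\omega\gamma\omega=\gamma^{-1}$ we get $\omega\eta\omega=\eta^{-1}$, and so $\rho'\eta=\eta\omega$. Put $\psi_0=\psi'\eta$.

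Suppose that $\psi$ has been defined modulo $u^j$, with $j\geq1$. Since $\R$ is quasi-free over $k[u]$, the obstruction to defining it modulo $u^{j+1}$ is a cocycle of degree $1-2j$ in $\Der(\Ger_\infty,\Ef)$. The arity filtration of this complex is complete, and by Lemma \ref{nat} the second page of its spectral sequence is $H\Der(\Ger_\infty,\BV)$. By Proposition \ref{defbv}, the negative degree part of this page consists of the coboundaries of arity one cochains in $\Def(\BV)$. So it is spanned by $\Delta$, in degree $-1$ and arity two.

The obstruction therefore vanishes for $j\geq2$. For $j=1$ it is $[B,\psi_0(-)]-\psi_0\Delta$. Its arity two component is zero in $H(\Ef)=\BV$, so it vanishes as well.
\end{proof}

\subsection{Comparison with Ward's operad}
Let $\N_\iota\subset\N_u$ be the suboperad of operations which preserve $C^\sigma$. Then $\iota$ is a map of $\N_\iota$-algebras.

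\begin{proposition}\label{compare}
The maps
\[
\R\xrightarrow{\ \psi\ }\N_u\longleftarrow\N_\iota\longrightarrow\N\qquad\text{and}\qquad\Mc\longrightarrow\N'
\]
are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Put $Y(n)=\Nat(C^\sigma,\dots,C^\sigma;C[u])$. Since $\iota$ is a graded split injection and a homotopy equivalence, $\N_u(n)\to Y(n)$ is a surjective quasi-isomorphism and $\N(n)\to Y(n)$ is a quasi-isomorphism. Their fiber product is $\N_\iota(n)$, so both maps out of $\N_\iota$ are quasi-isomorphisms.

The composite $\R(n)\to\N_u(n)\to Y(n)$ is a $k[u]$-linear map of $u$-torsion free, $u$-adically complete graded modules. By Lemma \ref{nat}, its reduction modulo $u$ is $\psi_0\colon\Ger_\infty(n)\to\E(n)$. So it is a quasi-isomorphism, and hence so is $\R\to\N_u$.

This also identifies the map $H\N(n)\to H\Nat(C^\sigma,\dots,C^\sigma;C)$ with $H\R(n)\to\Ger(n)$. For $n\geq2$ the latter is injective with image $\Grav(n)$. The last claim now follows from (c).
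\end{proof}

\begin{proof}[Proof of Theorem A]
The first two claims are in Theorem \ref{aut}. By Proposition \ref{compare}, $\Mc$ is quasi-isomorphic to $\Grav$ over $k$, and the third claim follows.
\end{proof}

\section{Rigidity of multivector fields}\label{s4}

In this section $I$ is a poset and $T$ is a presheaf on $I$ of unital BV algebras with zero differential. We assume that, as a graded algebra,
\[
T(U)=\textstyle\bigwedge_{O(U)}L(U),
\]
where $O(U)$ is a commutative $k$-algebra in degree $0$ and $L(U)$ is a projective $O(U)$-module in degree $1$. We give $T^p$ weight $-p$. Then $T[u]=(T\otimes k[u],u\delta)$ is a presheaf of weight graded $\Q$-algebras, and hence of $\R$-algebras. Choose a cofibrant resolution $F\to T[u]$ in presheaves of weight graded $\R$-algebras. Then $\bar F=F/uF$ is a cofibrant resolution of $T$ over $\Ger_\infty$.

\begin{lemma}\label{vanish}
The complex $\Der(F,T[u])_w$ is acyclic for $w\geq2$. The map $\Der(F,T[u])_1\to\Der(\bar F,T)_1$ is a quasi-isomorphism.
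\end{lemma}

\begin{proof}
The $u$-adic filtration of $\Der(F,T[u])_w$ is complete, with graded pieces $\Der(\bar F,T)_{w+j}[-2j]$. So it suffices to show that $\Der(\bar F,T)_w$ is acyclic for $w\geq2$.

First let $A=T(U)$ and $M=T(V)$ with $V\leq U$. The algebra $\bar F(U)$ is cofibrant, so $\Der(\bar F(U),M)$ is quasi-isomorphic to the Koszul complex $\Hom(\Ger^{\ac}\circ A,M)$. Filter this by the number of clusters. The Harrison complex of $A$ computes its cotangent complex $\mathbb L_A$. So the $c$-th graded piece is
\[
\mathrm{RHom}_A\bigl(\Sym^c_A(\mathbb L_A[2]),M\bigr)[2],
\]
with weights lowered by the weight $c-1$ of the generators. The triangle
\[
A\otimes_{O(U)}\mathbb L_{O(U)}\to\mathbb L_A\to A\otimes_{O(U)}L(U)
\]
shows that $\mathbb L_A$ has a cofibrant model generated in weights $0$ and $-1$. Its $c$-th symmetric power is then generated in weights $\geq-c$, while $M$ has weights $\leq0$. So the graded piece is acyclic in weights greater than $c-(c-1)=1$. By completeness, $\Der(\bar F(U),T(V))_w$ is acyclic for $w\geq2$.

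Now resolve the $\bar F$-module $T$ by the cosimplicial module
\[
W\longmapsto\prod_{W\geq U_0\geq\dots\geq U_q}T(U_q).
\]
Each factor is coinduced from $U_0$. The functor $\Der(\bar F,-)$ preserves products and quasi-isomorphisms. Hence $\Der(\bar F,T)$ is quasi-isomorphic to the product totalization of $\prod_{U_0\geq\dots\geq U_q}\Der(\bar F(U_0),T(U_q))$. The filtration by $q$ is complete, and the claim follows.
\end{proof}

No finiteness condition on $O(U)$ was used. In particular the lemma applies to rings of smooth or holomorphic functions, without continuity conditions on cochains.

\begin{definition}
A \emph{deformation} of $T[u]$ is a presheaf $A$ of $\R$-algebras together with:
\begin{itemize}
\item an exhaustive filtration $0=A_{-1}\subset A_0\subset A_1\subset\cdots$ by subcomplexes, such that operations of weight $q$ map $A_{p_1}\otimes\dots\otimes A_{p_n}$ to $A_{p_1+\dots+p_n-q}$;
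\item a surjective quasi-isomorphism $\gr A\to T[u]$ of weight graded $\R$-algebras, where $\gr_pA$ has weight $-p$.
\end{itemize}
Its \emph{Rees algebra} is $\tilde A=\bigoplus_pA_p\hbar^p$, with $A_p\hbar^p$ in weight $-p$. Thus $\tilde A/\hbar=\gr A$.
\end{definition}

The next statement is an instance of the obstruction theory of Halperin and Stasheff \cite{HS}.

\begin{proposition}\label{rigid}
Let $A$ be a deformation of $T[u]$. If $F\to T[u]$ lifts to $\tilde A/\hbar^2$, then there is a quasi-isomorphism of presheaves of $\R$-algebras $F\to A$.
\end{proposition}

\begin{proof}
For $w\geq1$, the map $\tilde A/\hbar^{w+1}\to\tilde A/\hbar^w$ is a square-zero extension with kernel $\hbar^w\gr A$. Since $F$ is cofibrant, the obstruction to lifting a map out of $F$ along it lies in
\[
H^1\Der(F,\gr A)_w\cong H^1\Der(F,T[u])_w .
\]
This vanishes for $w\geq2$ by Lemma \ref{vanish}. The tower stabilizes in each weight, so we obtain a map $F\to\tilde A$. Set $\hbar=1$. The resulting map $F\to A$ sends the part of weight $\geq-p$ to $A_p$, and it is a quasi-isomorphism on graded pieces. The positive weight part of $F$ is acyclic. By induction on $p$ and passage to the union, $F\to A$ is a quasi-isomorphism.
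\end{proof}

\begin{corollary}\label{twist}
Let $g\in\exp Z^0(\mathfrak d_{\geq2})$ and let $s$ be a rescaling. Then the presheaves of $\R$-algebras $(gs)^*T[u]$ and $T[u]$ are quasi-isomorphic.
\end{corollary}

\begin{proof}
Filter $A=g^*T[u]$ by letting $A_p$ be the part of weight $\geq-p$. This is a deformation. Since $g-\id$ raises weight by at least two, $\tilde A/\hbar^2$ is the trivial extension $T[u][\hbar]/\hbar^2$. By Proposition \ref{rigid}, $g^*T[u]\simeq T[u]$. Finally, if $s$ has parameters $\lambda,\mu$, then $x\mapsto\lambda\mu^{-\wt x}x$ is an isomorphism $s^*T[u]\to T[u]$.
\end{proof}

\section{Global formality}\label{s5}

In this section $X$ is as in Theorem B, and $\nabla$ is the flat connection on its canonical bundle. Let $I$ be the poset of all open sets if $X$ is a smooth manifold, of coordinate domains if $X$ is a complex manifold, and of affine open sets if $X$ is a variety. We work with presheaves on $I$.

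The divergence of a vector field is defined by $(\Div\xi)\nu=L_\xi\nu-\nabla_\xi\nu$ for top forms $\nu$. It extends to a BV operator on $T=\Tpoly$ \cite{Kos}, and $T$ satisfies the assumptions of Section \ref{s4}.

Let $\cO$ be the presheaf of operads of multidifferential operators. Send $D\in\cO(n)$ to the operator $f_0D(f_1,\dots,f_n)$. This identifies $\cO(n)$ with the quotient of $\cO(n+1)$ by the operators $\xi\circ E+(\Div\xi)E$. Rotating $f_0,\dots,f_n$ then makes $\cO$ a presheaf of multiplicative cyclic operads. Indeed, $\nabla$ has a flat generator near each point (formally near each closed point in the algebraic case), and there this is the usual structure given by integration by parts \cite{WC,War}.

We have $C=\Dpoly$ and $C^\sigma=\Dpoly^\sigma$. The Hochschild--Kostant--Rosenberg theorem gives $H(C(U))=T(U)$ as Gerstenhaber algebras for $U\in I$. The operators $B$ and $\Div$ both generate the Schouten bracket, and they agree on vector fields by integration by parts. So they agree on $T$.

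\begin{theorem}\label{Rformal}
The presheaves of $\R$-algebras $\psi^*\Dpoly[u]$ and $\Tpoly[u]$ are quasi-isomorphic.
\end{theorem}

\begin{proof}
Filter $A=C[u]$ by
\[
A_p=\bigoplus_{j\geq0}u^j\,\tau_{\leq p-j}C ,
\]
where $\tau_{\leq p}$ is the canonical truncation. The operator $B$ maps $\tau_{\leq p}C$ to $\tau_{\leq p-1}C$, so the $A_p$ are subcomplexes. Taking the cohomology class of the top degree component in each summand gives a surjective quasi-isomorphism of complexes $\gr A\to T[u]$.

Let $r\in\Ger_\infty(n)$ have weight $q$. Its degree is $-q-e$ for some $e\geq0$. Write $\psi(r)=\sum_ju^jr_j$, so that $r_j$ has degree $-q-e-2j$. Let $x_i\in\tau_{\leq p_i}C$ and put $p=\sum p_i-q$. If $e+j>0$, then $r_j(x_1,\dots,x_n)$ has degree less than $p-j$. So $u^jr_j(x_1,\dots,x_n)$ lies in $A_p$ and maps to zero in $T[u]$. If $e=j=0$, then $r_0$ is a chain map and acts on cohomology by the class of $r$ in $\Ger$. Hence $A$ is a deformation of $T[u]$.

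Choose a lift $f\colon F\to\gr A$ of $F\to T[u]$. By Proposition \ref{rigid}, it suffices to lift $f$ to $\tilde A/\hbar^2$. The obstruction lies in $H^1\Der(F,T[u])_1$. By Lemma \ref{vanish}, it is enough to show that it vanishes modulo $u$. So we must lift $\bar f\colon\bar F\to\tilde C/\hbar$ to $\tilde C/\hbar^2$, where
\[
\tilde C=\tilde A/u=\bigoplus_p(\tau_{\leq p}C)\hbar^p .
\]

Let $\theta$ act on $(\tau_{\leq p}C)\hbar^p$ by $(-1)^p\rho$. By Proposition \ref{psi}, $\theta$ is an involution of the $\Ger_\infty$-algebra $\tilde C$. It anticommutes with $\hbar$, and by \eqref{eq:rho} it acts trivially on $H(\tilde C/\hbar)=T$. So it acts by $-1$ on the cohomology of $\hbar\tilde C/\hbar^2\tilde C$. Consequently
\[
(\tilde C/\hbar^2)^\theta\longrightarrow T
\]
is a surjective quasi-isomorphism, and $\bar F\to T$ lifts along it. The reduction of this lift modulo $\hbar$ is homotopic to $\bar f$, because both maps lift $\bar F\to T$ along the acyclic fibration $\tilde C/\hbar\to T$. Since $\tilde C/\hbar^2\to\tilde C/\hbar$ is a fibration, $\bar f$ lifts too.
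\end{proof}

\begin{proof}[Proof of Theorem B]
Factor $\kappa$ as a cofibration $\Grav_\infty\to\Q_\infty$ followed by an acyclic fibration $\pi\colon\Q_\infty\to\R$. Then $\Q_\infty$ is a cofibrant resolution of $\Q$. Its action on $\Tpoly[u]$ restricts to the standard action of $\Grav_\infty$ through $\Grav$.

By Proposition \ref{compare}, $\varphi$ determines a homotopy class of quasi-isomorphisms $\Grav_\infty\to\R'$. By Theorem \ref{aut} this class contains a map $gs\kappa$, with $s$ a rescaling and $g\in\exp Z^0(\mathfrak d_{\geq2})$. Lift $\psi gs\pi\colon\Q_\infty\to\N_u$ to $\N_\iota$ up to homotopy, and let $\Phi\colon\Q_\infty\to\N$ be the projection of the lift. Then $\Phi$ is a quasi-isomorphism. It does not depend on $X$, and its restriction to $\Grav_\infty$ is homotopic to the composite of $\varphi$ with $\Mc\to\N$.

Homotopic maps from a cofibrant operad to an operad $P$ define naturally quasi-isomorphic structures on any $P$-algebra $A$. Indeed, a homotopy with values in $P\otimes k[t,dt]$ acts on $A\otimes k[t,dt]$, and we evaluate at $t=0$ and $t=1$. So we have quasi-isomorphisms of presheaves of $\Q_\infty$-algebras
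\[
\Phi^*\Dpoly^\sigma\ \simeq\ (\psi gs\pi)^*\Dpoly[u]\ \simeq\ (gs\pi)^*\Tpoly[u]\ \simeq\ \Tpoly[u].
\]
They come from $\iota$, Theorem \ref{Rformal} and Corollary \ref{twist} respectively. Restricting to $\Grav_\infty$ gives $\varphi^*\Dpoly^\sigma\simeq\Tpoly[u]$.

The poset $I$ is a basis of the topology. Sheafification is exact and compatible with tensor products, so the statements about sheaves follow. If $X$ is a smooth manifold or an affine variety, then $X\in I$. Evaluating on $X$ gives a zig-zag of quasi-isomorphisms of global sections, and hence an $\infty$-quasi-isomorphism.
\end{proof}

\begin{remark}
An operation in $\mathsf M(n)$ lowers the Hochschild degree by at most $n-1$. So the homotopy Lie brackets of arity $n\geq3$, which have degree $3-2n$, act by zero on $\varphi^*\Dpoly^\sigma$. Theorem B therefore contains the cyclic formality theorem for the usual dg Lie structures, for all the spaces $X$ and fields $k$ considered here.
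\end{remark}

\end{document}
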